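\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Qpb}{\breve{\mathbb{Q}}_p}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\Hdg}{\mathrm{Hdg}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\tZ}{\tilde{Z}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
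\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[The $C$-bi-analytic Ax-Lindemann theorem]{Monodromy orbits and the $C$-bi-analytic Ax-Lindemann theorem for local Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Howe and Klevdal proved a bi-analytic Ax-Lindemann theorem for those subvarieties of a basic local Shimura variety that are defined over a discretely valued field. They asked for a version over a complete algebraically closed field $C$. We give one: the Hodge-Tate Zariski closure of any irreducible Hodge $C$-analytic set is cut out by a single orbit of its geometric monodromy group, and we determine exactly which orbits occur. We deduce that the closed $C$-bi-analytic sets are the weakly special subvarieties, and we recover the Howe-Klevdal theorem for local Shimura varieties. In contrast with the complex case, the closure need not be weakly special. It is always weakly special for the Drinfeld tower, but for the Lubin-Tate tower this holds if and only if the height is at most four.
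\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $C/\Qpb$ be a complete algebraically closed extension. A basic local Shimura variety of infinite level is a limit of rigid analytic varieties in two ways, one attached to the Hodge period map and one to the Hodge-Tate period map. When $C$ is the completed algebraic closure of a $p$-adic field $L$, Howe and Klevdal \cite[Theorem A]{HK2} proved an Ax-Lindemann theorem relating the two towers: if an irreducible subvariety of one tower is defined over $\overline{L}$, then its $\overline{L}$-Zariski closure in the other is a special subvariety. The complex Ax-Lindemann theorem has no hypothesis on fields of definition, and they ask in \cite[\S1.2]{HK2} whether their theorem has a $C$-bi-analytic version. Their proof moves points by the Galois group of $L$, so it does not apply to a subvariety defined only over $C$.

In this paper we answer that question. Theorem \ref{main.al} computes the $C$-Zariski closure of every irreducible $C$-analytic subvariety, and Corollary \ref{main.bian} identifies the $C$-bi-analytic sets. Theorem \ref{main.ws} shows that the literal translation of the complex theorem, in which the closure would always be weakly special, is false.

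\subsection{The $C$-bi-analytic Ax-Lindemann theorem}\label{ss.statement}
Let $G/\Qp$ be a connected linear algebraic group, which need not be reductive. Let $[\mu]$ be a conjugacy class of cocharacters of $G_{\overline{\mathbb{Q}}_p}$ that is minuscule, meaning that its weights on $\fg=\mathrm{Lie}\,G$ lie in $\{-1,0,1\}$. Let $b\in G(\Qpb)$ represent a basic class in $B(G,[\mu^{-1}])$, and let $G_b$ be its $\sigma$-centralizer. We write $\M$ for the base change to $C$ of the infinite level space $\M_{b,[\mu]}$ of \cite[\S8]{HK2}; for reductive $G$ this is the local Shimura variety of \cite{SW}. The period maps
\[ \Fl_{[\mu^{-1}]} \xleftarrow{\ \pi_\Hdg\ } \M \xrightarrow{\ \pi_\HT\ } \Fl_{[\mu]} \]
are torsors over their open images, under $G(\Qp)$ and $G_b(\Qp)$ respectively. For compact open subgroups $K\leq G(\Qp)$ and $K_b\leq G_b(\Qp)$, the quotients $\M/K$ and $\M/K_b$ are therefore smooth rigid analytic varieties over $C$.

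The first three notions below are those of \cite[\S1.1]{HK2} with the Galois group removed. The fourth is modeled on Pink's definition for mixed Shimura varieties \cite{Pink}.

\begin{definition}\label{def.main}\hfill
\begin{itemize}
\item The \emph{Hodge (resp.\ Hodge-Tate) $C$-Zariski topology} on $\M$ is the limit of the analytic Zariski topologies of the varieties $\M/K$ (resp.\ $\M/K_b$).
\item Let $Z$ be an irreducible locally closed subvariety of some $\M/K$ (resp.\ $\M/K_b$). A connected component $\tZ$ of its preimage in $\M$ is an \emph{irreducible Hodge (resp.\ Hodge-Tate) $C$-analytic set}. We put $\dim\tZ=\dim Z$.
\item A set of both kinds is \emph{$C$-bi-analytic}.
\item Let $\M_P\subseteq\M$ be the space attached to a subdatum with group $P\leq G$ (see \S\ref{ss.moduli}). Let $N$ be a connected normal subgroup of $P$ and let $x\in\M_P(C)$. The connected component of $x$ in its fiber under $\M_P\to\M_{P/N}$ is a \emph{weakly special subvariety}. It is \emph{special} if we can take $N=P$.
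\end{itemize}
\end{definition}

The \emph{monodromy group} of an irreducible Hodge $C$-analytic set $\tZ$ is the Zariski closure in $G$ of the stabilizer of $\tZ$ in $K$. We will see that it is connected, hence independent of $K$.

A point $y\in\Fl_{[\mu]}(C)$ defines a filtration on $\fg_C$. We write
\[ \fu_y=\Fil^1\fg_C\ \subseteq\ \fq_y=\Fil^0\fg_C, \]
so that $\fq_y$ is the Lie algebra of the stabilizer of $y$. Let $H\leq G$ be a connected $\Qp$-subgroup with Lie algebra $\fh$. We write $Hy$ for the orbit of $y$ under $H_C$, and we put
\[ d(H,y)=\dim_C(\fh_C\cap\fu_y). \]
We say that $H$ is \emph{generated at $y$} if no proper $\Qp$-subgroup $H'<H$ satisfies $\fh'_C\supseteq\fh_C\cap\fu_y$. Finally, if $x\in\M(C)$ and $y=\pi_\HT(x)$, we put
\[ S(H,x)=\text{the connected component of $x$ in }\pi_\HT^{-1}(Hy). \]
This is an irreducible Hodge-Tate $C$-analytic set of dimension $\dim Hy$.

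\begin{maintheorem}[$C$-bi-analytic Ax-Lindemann]\label{main.al}
Let $\tZ\subseteq\M$ be an irreducible Hodge $C$-analytic set with monodromy group $H$. Let $x\in\tZ(C)$ and $y=\pi_\HT(x)$.
\begin{enumerate}
\item $\tZ$ is contained in $S(H,x)$, and the two have the same Hodge-Tate $C$-Zariski closure. More precisely, the Zariski closure of the image of $\tZ$ in $\M/K_b$ is the irreducible component, through the image of $x$, of the preimage of $\overline{Hy}$.
\item We have $\dim\tZ\leq d(H,y)\leq\dim Hy$. The outer terms are equal if and only if $\tZ$ lies in a weakly special subvariety of dimension $\dim\tZ$. In that case $S(H,x)$ is weakly special.
\item For any fixed $x\in\M(C)$, the monodromy groups of the irreducible Hodge $C$-analytic sets through $x$ are exactly the subgroups generated at $y$.
\item Suppose that $C=\overline{L}^\wedge$, with $L$ as in \S\ref{ss.notation}, and that $Z$ is defined over $\overline{L}$. Then the closure in \textup{(1)} equals $S(H,x)$ and is weakly special.
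\end{enumerate}
The same statements hold with the two period maps, and the groups $G$ and $G_b$, interchanged.
\end{maintheorem}

Parts (1) and (3) together list all the closures that occur. Theorem \ref{thm.orbit} also gives a formula for $H$ in terms of $Z$. Part (4) refines \cite[Theorem A]{HK2}, since the $C$-Zariski closure is contained in the $\overline{L}$-Zariski closure. We deduce that theorem in Remark \ref{rem.recover}.

\begin{maincorollary}\label{main.bian}
The closed $C$-bi-analytic sets in $\M$ are exactly the weakly special subvarieties. Moreover, if $\tZ$ is an irreducible Hodge or Hodge-Tate $C$-analytic set, then the smallest set that contains $\tZ$ and is closed for both $C$-Zariski topologies is weakly special.
\end{maincorollary}

\subsection{When the closure is weakly special}
The direct analog of the hyperbolic Ax-Lindemann theorem \cite{KUY} would be the following statement.
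\begin{quote}
(WS) The Hodge-Tate $C$-Zariski closure of every irreducible Hodge $C$-analytic set in $\M$ is weakly special.
\end{quote}
Theorem \ref{main.al} reduces (WS) to a question about subgroups of $G$ (Lemma \ref{lem.wscrit}). We settle that question in the following cases.

\begin{maintheorem}\label{main.ws}\hfill
\begin{enumerate}
\item \textup{(WS)} holds if $\dim\Fl_{[\mu]}\leq2$. It fails for the three-dimensional datum with $G=\mathrm{Res}_{F/\Qp}\GL_2$, where $F/\Qp$ is a cubic field extension and $\mu(z)=\mathrm{diag}(z,1)$ at each embedding.
\item \textup{(WS)} holds for the Lubin-Tate datum of height $n$ if and only if $n\leq4$.
\item \textup{(WS)} holds for the Drinfeld datum in every dimension, and for every product of one-dimensional Lubin-Tate and Drinfeld data.
\end{enumerate}
\end{maintheorem}

For example, Lubin-Tate space of height five contains a curve whose Hodge-Tate periods are Zariski dense in a plane of $\bP^4$, and the closure of this curve is not weakly special. The Lubin-Tate and Drinfeld towers have the same limit. So for $n\geq5$ the analog of the complex theorem is true in one direction and false in the other.

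\subsection{Comparison with other results}
The closest earlier work is \cite{HK2}, whose framework we use throughout; the case of points is in \cite{HK1}. The sequel \cite{HK3} studies special points and formulates an Ax-Schanuel conjecture, which we do not address here. We know of no earlier result on Zariski closures over $C$ in this setting.

The first assertion of Corollary \ref{main.bian} is the analog of the characterization of complex bi-algebraic subvarieties by Ullmo and Yafaev \cite{UY}. Their proof rests on the theorem of Deligne and Andr\'e \cite{Andre} that the monodromy group is normal in the generic Mumford-Tate group. In our setting normality holds for subvarieties defined over $\overline{L}$ (Proposition \ref{prop.nonmin}) but fails over $C$. This failure accounts for the counterexamples in Theorem \ref{main.ws}.

The geometric monodromy of an entire period domain has been studied by de Jong \cite{dJ}, Chen \cite{Chen}, Gleason \cite{Gleason}, and others. Their results are finer than ours in that case, since we determine the monodromy only up to finite index. The space $\fu_y$ is the image of the geometric Sen morphism (see \cite{Pan,HoweSen}), which suggests the first inequality in Theorem \ref{main.al}(2). The position of a rational subspace relative to a Hodge-Tate filtration plays a similar role for abelian varieties in \cite{BCH}. Our proofs do not use geometric Sen theory.

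The theorem of \cite[\S9]{HK2} also covers non-minuscule $[\mu]$. Over $C$ the minuscule hypothesis cannot be dropped: Example \ref{ex.nonmin} gives closed $C$-bi-analytic sets whose Hodge-Tate image is a transcendental curve. On the other hand, our description of the image in the flag variety (Theorem \ref{thm.orbit}) does not need $b$ to be basic.

\subsection{Outline of the proof of Theorem \ref{main.al}}
The lower bound for the closure follows the density argument of \cite[\S9.2]{HK2}, with geometric monodromy in place of the Galois action. The main work is the upper bound.

Let $c$ be the period matrix on $\M$, with entries in $\bB_\dR$. Suppose that the monodromy stabilizes the line through a vector $v$. Then the ratios of the coordinates of $cv$ descend to an open subset of $Z$, where they are forced to be locally constant. Using the Fargues-Fontaine curve and analytic continuation, we conclude that $cv$ is constant on $\tZ$. So $c$ stays in a single coset of $H$.

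Next we choose an isomorphism $B_\dR\cong C((t))$. Because $[\mu]$ is minuscule, the \'etale lattices near $x$ are $c(x)\exp(u/t)$ with $u\in\fu_y$. In these coordinates the condition on $c$ becomes the linear condition $u\in\fh_C$, and this gives parts (1) and (3). For part (2), the difference $d(H,y)-\dim Hy$ is the degree of a subbundle of a trivial bundle on the Fargues-Fontaine curve.

\subsection{Outline}
Section \ref{s.prelim} collects the facts we use from \cite{HK1,HK2} and three general lemmas. In \S\ref{s.monodromy} we study monodromy for arbitrary $b$ and $[\mu]$. In \S\ref{s.orbits} we assume that $[\mu]$ is minuscule and determine the monodromy group and the Hodge-Tate image. In \S\S\ref{s.ws}--\ref{s.examples} we also assume that $b$ is basic: \S\ref{s.ws} gives a numerical criterion for weakly special subvarieties, \S\ref{s.proof} proves Theorem \ref{main.al} and Corollary \ref{main.bian}, and \S\ref{s.examples} proves Theorem \ref{main.ws}. The non-minuscule case is discussed in \S\ref{s.nonmin}.

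\subsection{Notation}\label{ss.notation}
Rigid analytic varieties are reduced, and we use the same symbol for a variety and its diamond. Functions on the diamond are analytic functions on the seminormalization \cite[Proposition 10.2.3]{SW}. A locally closed subvariety is a Zariski closed subset of an open subspace. We often use that a non-empty open subset of an irreducible variety is Zariski dense \cite[\S2.2]{Conrad}. Geometric points take values in complete algebraically closed extensions $C'/C$.

Subgroups of $G$ are closed. Subgroups and representations are defined over $\Qp$ unless we say otherwise, and Lie algebras are denoted by the corresponding fraktur letters. We fix Fontaine's element $t\in B_\dR^+(C)$. The ring of functions on the algebraic Fargues-Fontaine curve of $C'$ with the point $\infty$ removed is $B_e(C')\subseteq B_\dR(C')$.

When we write $C=\overline{L}^\wedge$, the field $L\supseteq\Qpb([\mu])$ is complete and discretely valued with algebraically closed residue field. A subvariety is \emph{defined over $\overline{L}$} if it descends to a finite extension of $L$.

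\section{Preliminaries}\label{s.prelim}

In this section $[\mu]$ is arbitrary and $b$ represents any class in $B(G,[\mu^{-1}])$.

\subsection{Infinite level moduli spaces}\label{ss.moduli}
We use the following results of Howe and Klevdal.

\smallskip
\noindent(M1) \emph{The period matrix} \cite[\S\S8.1--8.3]{HK2}. A point of $\M$ is a modification $\cE_{\mathrm{triv}}\dashrightarrow\cE_b$ of type $[\mu]$ at $\infty$. Completing at $\infty$ gives an element $c\in G(\bB_\dR(\M))$, and $c(\gamma x)=c(x)\gamma^{-1}$ for $\gamma\in G(\Qp)$. Two modifications differ by an automorphism of the trivial bundle away from $\infty$, so
\begin{equation}\label{eq.Be}
c(x)^{-1}c(x')\in G(B_e(C'))\qquad\text{for }x,x'\in\M(C').
\end{equation}
The \'etale lattice is $c\,G(\bB_\dR^+)\in\Gr_{[\mu]}$, and the de Rham lattice is $c^{-1}G(\bB_\dR^+)\in\Gr_{[\mu^{-1}]}$. Their images under the Bialynicki-Birula maps, which are $G(\bB^+_\dR)$-equivariant, are $\pi_\Hdg$ and $\pi_\HT$.

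In any representation $V$, the entries of $c^{\pm1}$ have poles of bounded order. The lattice $\cL(V)=c\,(V\otimes\bB^+_\dR)$ descends to $\M/K$. The image of $t^i\cL(V)\cap(V\otimes\bB_\dR^+)$ in $V\otimes\cO$ is the pullback by $\pi_\Hdg$ of the universal subbundle $\Fil^i$.

\smallskip
\noindent(M2) \emph{Period domains} \cite[\S5, \S8.3]{HK2}. The \'etale lattice map is a $G(\Qp)$-torsor over an open subset of $\Gr_{[\mu]}$. For $b$ basic, the de Rham lattice map is a $G_b(\Qp)$-torsor over an open subset $X\subseteq\Gr_{[\mu^{-1}]}$. For $[\mu]$ minuscule, both Bialynicki-Birula maps are isomorphisms, and we regard $X$ as an open subset of $\Fl_{[\mu]}$.

\smallskip
\noindent(M3) \emph{Subdata} \cite[\S\S6.4, 7.5, 8.4]{HK2}. A subdatum consists of a connected subgroup $P\leq G$, a class $[\mu_P]\subseteq[\mu]$, an element $b_P\in P(\Qpb)$ with class in $B(P,[\mu_P^{-1}])$, and an element of $G(\Qpb)$ that $\sigma$-conjugates $b_P$ to $b$. It gives an inclusion $\M_P:=\M_{b_P,[\mu_P],C}\subseteq\M$, compatible with the inclusion of the $P$-orbit $\Fl_{[\mu_P]}$ in $\Fl_{[\mu]}$. For $N$ normal in $P$, push-out gives a map $\M_P\to\M_{P/N}$ compatible with the period maps.

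Suppose that $b$ is basic and $[\mu]$ is minuscule. Then the same is true of the data for $P$ and $P/N$. The period domain $X_P$ of the subdatum is open in $\Fl_{[\mu_P]}$ and Zariski closed in $X$. Each connected component of $\M_P$ is a connected component of $\pi_\HT^{-1}(X_P)$. The corresponding statements hold for $\pi_\Hdg$.

\smallskip
\noindent(M4) \emph{Motivic Galois groups} (\cite[\S5]{HK1}, \cite[\S7.5]{HK2}). The admissible pair at $x\in\M(C)$ has a connected Tannakian group $M_x\leq G$. A subspace $V'$ of a representation $V$ is $M_x$-stable if and only if $c(x)(V'\otimes B_\dR)$ is spanned by a sub-isocrystal of $(V_{\Qpb},b\sigma)$. If $x\in\M_P$, then $M_x\leq P$. Conversely, if $P\geq M_x$ is connected, then $x$ comes from a $P$-admissible pair. If this pair has a type $[\mu_P]$, then $x\in\M_P$ for a subdatum with group $P$. By \cite[Theorem D]{HK1}, it has a type if and only if its Hodge-Tate filtration is an exact functor on representations of $P$.

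\smallskip
\noindent(M5) \emph{Galois representations} (\cite[\S5]{HK1}, as used in \cite[\S9.2]{HK2}). Suppose that $C=\overline{L}^\wedge$ and that the image of $x$ in $\M/K$ is an $L$-point. Define $\rho\colon\mathrm{Gal}(\overline{L}/L)\to K$ by $\tau x=\rho(\tau)^{-1}x$. Then the image of $\rho$ is an open subgroup of $M_x(\Qp)$.

\smallskip
\noindent(M6) \emph{Duality} \cite[\S8.5]{HK2}. For $b$ basic, $\M$ is also the space attached to $(G_b,b^{-1},[\mu^{-1}])$, with the period maps and the group actions exchanged. This identification is compatible with functoriality maps. Normal subgroups of $P$ correspond to normal subgroups of its inner form $P_{b_P}$, so duality preserves weakly special subvarieties.

\subsection{Constant sections of period sheaves}
Recall from \cite{FF} that $B_e\cap B_\dR^+=\Qp$ and $B_e^\times=\Qp^\times$. More generally, we have the following.

\begin{lemma}\label{lem.units}
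If $E/\Qp$ is finite, then $(B_e(C')\otimes E)^\times=(B_e(C)\otimes E)^\times$.
\end{lemma}
\begin{proof}
The ring $B_e\otimes E$ is the ring of functions on the Fargues-Fontaine curve for $E$ with the $[E:\Qp]$ points above $\infty$ removed. By \cite{FF}, the global functions on this curve are $E$, and a divisor is principal if and only if it has degree zero. The divisor of a unit over $C'$ has degree zero and is supported above $\infty$. It is therefore also the divisor of a unit over $C$, and the ratio of the two units lies in $E^\times$.
\end{proof}

Part (2) of the next lemma is the usual computation on a toric chart, as in \cite[\S6]{Scholze}.

\begin{lemma}\label{lem.const}\hfill
\begin{enumerate}
\item Let $T$ be a connected locally spatial diamond over $C$ with a $C$-point, and let $f\in t^{-m}\bB_\dR^+(T)$. If the value of $f$ at each geometric point lies in $B_\dR(C)\subseteq B_\dR(C')$, then $f$ is constant.
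\item For $\mathbb{T}^d=\mathrm{Spa}\,C\langle T_1^{\pm1},\dots,T_d^{\pm1}\rangle$, we have $\bB_\dR^+(\mathbb{T}^d)=B_\dR^+(C)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Subtracting a constant, we may assume that $f$ vanishes at a $C$-point. The function $\theta(t^mf)$ maps $|T|$ into the subspace $\bA^1(C)$ of $|\bA_C^1|$, which is totally disconnected. So it vanishes at every point, and hence is zero because perfectoid rings are uniform. Thus $f\in t^{-m+1}\bB^+_\dR(T)$. Repeating the argument gives $f=0$.

(2) Pass to the perfectoid cover obtained by extracting all $p$-power roots of the $T_i$. There a section of $\bB^+_\dR$ has a unique expansion $\sum a_\alpha[T^\flat]^\alpha$, with $\alpha\in\mathbb{Z}[1/p]^d$ and $a_\alpha\in B^+_\dR(C)$, which converges modulo each power of $t$. The $i$th generator of the Galois group multiplies $[T^\flat]^\alpha$ by $[\epsilon^{\alpha_i}]$, where $\epsilon=(1,\zeta_p,\zeta_{p^2},\dots)$. The ring $B_\dR^+(C)$ is a domain and $[\epsilon^{\alpha_i}]\neq1$ for $\alpha_i\neq0$. So an invariant section has $a_\alpha=0$ for $\alpha\neq0$.
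\end{proof}

\subsection{Connected components of torsors}
Our varieties need not be quasi-compact, so we record the following fact.

\begin{lemma}\label{lem.comp}
Let $Z$ be a connected rigid analytic variety and let $T\to Z$ be a torsor under a profinite group $K$. Every connected component of $T$ is a limit of connected components of the finite covers $T/K'$, for $K'$ open and normal in $K$. It is a torsor over $Z$ under its stabilizer, which is a closed subgroup of $K$.
\end{lemma}
\begin{proof}
The limit $T'$ of a compatible system of connected components is a torsor under a closed subgroup $\Gamma$. It suffices to show that $T'$ is connected. Let $A\subseteq T'$ be open and closed. For $\gamma\in\Gamma$, the symmetric difference of $A$ and $\gamma A$ has open and closed image in $Z$. So $\gamma A=A$ as soon as this holds above one non-empty affinoid. Above an affinoid, $A$ comes from a finite level. Hence $A$ is stable under an open subgroup of $\Gamma$. It therefore descends to a connected finite cover, and is empty or everything.
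\end{proof}

\section{Geometric monodromy}\label{s.monodromy}

In this section $b$ and $[\mu]$ remain arbitrary. Let $Z$ be a connected locally closed rigid analytic subdiamond of $\M/K$, and let $\tZ$ be a connected component of its preimage in $\M$. Let $\Gamma\leq K$ be the stabilizer of $\tZ$ and let $H$ be the Zariski closure of $\Gamma$. By Lemma \ref{lem.comp}, $\tZ\to Z$ is a $\Gamma$-torsor. We show that the period matrix is constant on $\tZ$ modulo $H$. This plays the role of the theorem of the fixed part in complex Hodge theory.

\subsection{Invariant vectors}
Let $V$ be a representation of $G$. Whether a section of $V\otimes\bB_\dR$ lies in $\cL(V)$ can be checked at geometric points.

\begin{lemma}\label{lem.invariant}
Suppose that $Z$ is irreducible. Let $x\in\tZ(C)$ and $v\in V$. If the constant section $c(x)v$ lies in $\cL(V)$ over a non-empty open subset $U\subseteq Z$, then $cv=c(x)v$ on all of $\tZ$. In particular, $\Gamma$ fixes $v$.
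\end{lemma}
\begin{proof}
Put $w=c(x)v$, $\cL=\cL(V)$ and $\Lambda=V\otimes\bB^+_\dR$. We first show that $w$ lies in $\cL$ over $Z$. For $j\ll0$ it is a section of $\cL+t^j\Lambda$. Whenever it is, it has a class in
\[ (\cL+t^j\Lambda)/(\cL+t^{j+1}\Lambda)\cong(V\otimes\cO)/\Fil^{-j}. \]
By (M1), the right side is an analytic vector bundle pulled back from the flag variety. The class of $w$ vanishes on $U$, so it vanishes on the irreducible variety $Z$. Thus $w$ is a section of $\cL+t^{j+1}\Lambda$. Since $t^j\Lambda\subseteq\cL$ for $j\gg0$, induction shows that $w$ lies in $\cL$ over $Z$.

Now consider the section $c^{-1}w$ on $\tZ$. By what we have just shown and by \eqref{eq.Be}, its values lie in $V\otimes(B_\dR^+\cap B_e)=V$. By Lemma \ref{lem.const}(1) it is constant, and its value at $x$ is $v$. Finally, evaluating $cv=c(x)v$ at $\gamma x$ gives $\gamma^{-1}v=v$.
\end{proof}

\subsection{The monodromy theorem}

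\begin{theorem}\label{thm.monodromy}
Let $x\in\tZ(C)$.
\begin{enumerate}
\item For every geometric point $x'\in\tZ(C')$, we have $c(x)^{-1}c(x')\in H(B_e(C'))$.
\item The group $H$ is connected, $H_C$ has no non-trivial characters, and $\Gamma$ is open in $H(\Qp)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) By Chevalley's theorem, $H$ is the stabilizer of a line $\ell=\Qp v$ in a representation $V$. By \eqref{eq.Be}, it suffices to show that the $\Qp$-line $c(x')\ell$ does not depend on $x'$.

Suppose first that $Z$ is irreducible. We will use only that $\Gamma$ stabilizes $\ell$. In a suitably ordered basis of $V$, write $cv=t^j(f_1,\dots,f_r)$ with $f_i\in\bB_\dR^+(\tZ)$ and $\theta(f_1)\neq0$. The group $\Gamma$ multiplies all the $f_i$ by the same character. So the locus $\theta(f_1)\neq0$ is the preimage of a non-empty open subset of $Z$, and the sections $f_i/f_1$ of $\bB^+_\dR$ descend to that subset. It contains a smooth $C$-point, hence a polydisc, hence an open subset $U\cong\mathbb{T}^d$. By Lemma \ref{lem.const}(2), the ratios $f_i/f_1$ are constant on $U$.

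Fix $x_0\in\tZ(C)$ above $U$. For each geometric point $x'$ of $\tZ$ above $U$, we then have $c(x')v=a\,c(x_0)v$ for some $a\in B_\dR(C')^\times$. Thus $v$ is an eigenvector of $c(x_0)^{-1}c(x')\in G(B_e(C'))$ with eigenvalue $a$. It follows that $a\in B_e(C')^\times=\Qp^\times$. Hence $c(x_0)v$ lies in $\cL(V)$ over $U$, and Lemma \ref{lem.invariant} shows that $cv$ is constant on $\tZ$.

In general, let $Z_i$ be an irreducible component of $Z$. The connected components of its preimage in $\tZ$ are permuted transitively by $\Gamma$, and their stabilizers in $K$ lie in $\Gamma$. By the irreducible case, $c\ell$ is constant on this preimage. Any two irreducible components of $Z$ are joined by a finite chain of components that meet. So $c\ell$ is constant on $\tZ$.

(2) Let $f$ be either the characteristic function of the identity component of $H$, or a character of $H_E$ for some finite extension $E/\Qp$. Extend $f$ to a regular function on $G$, respectively $G_E$, and consider the section $f(c(x)^{-1}c)$ on $\tZ$. It has poles of bounded order. By (1) and Lemma \ref{lem.units}, its values lie in $\{0,1\}$, respectively in $B_\dR(C)\otimes E$. So it is constant by Lemma \ref{lem.const}(1). Evaluating at $\gamma x$ gives $f(\gamma^{-1})=f(1)=1$ for all $\gamma\in\Gamma$, and hence $f=1$ on $H$. This proves the first two assertions.

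Since $H$ is connected, every open subgroup of the compact $p$-adic Lie group $\Gamma$ is Zariski dense in $H$. So $\fh$ is the algebraic hull of $\mathrm{Lie}\,\Gamma$, and $[\fh,\fh]\subseteq\mathrm{Lie}\,\Gamma$ by \cite[Corollary 7.9]{Borel}. The abelianization of $H$ is a vector group, so every subspace of $\fh$ containing $[\fh,\fh]$ is algebraic. Therefore $\mathrm{Lie}\,\Gamma=\fh$.
\end{proof}

In particular, $H$ is the stabilizer of a vector $v$ in some representation, and $cv$ is constant on $\tZ$.

\subsection{Subvarieties defined over a $p$-adic field}

\begin{proposition}\label{prop.normal}
Suppose that $C=\overline{L}^\wedge$ and that $Z$ is defined over $\overline{L}$. If $x\in\tZ(C)$ lies above an $\overline{L}$-point of $Z$, then $M_x$ normalizes $H$.
\end{proposition}
\begin{proof}
Enlarge $L$ so that $Z$ and the point are defined over $L$, and let $\rho$ be as in (M5). Let $\tau\in\mathrm{Gal}(\overline{L}/L)$. Both $\tau\tZ$ and $\rho(\tau)^{-1}\tZ$ are connected components of the preimage of $Z$, and both contain $\tau x$. So they are equal. The Galois action commutes with $K$, so comparing stabilizers gives $\Gamma=\rho(\tau)^{-1}\Gamma\rho(\tau)$. The image of $\rho$ is Zariski dense in $M_x$, and the result follows.
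\end{proof}

\section{Monodromy orbits in the flag variety}\label{s.orbits}

In this section $[\mu]$ is minuscule and $b$ is arbitrary. We introduce coordinates on the Hodge flag variety in which bounds on the monodromy become linear conditions. They resemble the Harish-Chandra coordinates on a Hermitian symmetric domain.

\subsection{Coordinates centered at a point}\label{ss.coords}
Fix a $\Qp$-algebra section of $\theta\colon B_\dR^+(C)\to C$, so that $B_\dR^+(C)=C[[t]]$. Any extension $C'/C$ is formally smooth, so we can extend the section and write $B_\dR^+(C')=C'[[t]]$ compatibly. These sections are not continuous. We use them only for algebraic computations at a single geometric point.

Let $x\in\M(C)$ and $y=\pi_\HT(x)$. Choose a cocharacter $\mu$ of $G_C$ that splits the filtration $y$. Then $\fu_y$ is the weight one space of $\mu$ in $\fg_C$. It is abelian and consists of nilpotent elements. By (M2), the de Rham lattice of $x$ is $\mu(t)^{-1}G(C[[t]])$. Hence
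\[ c(x)=k\,\mu(t)\qquad\text{for some }k\in G(C[[t]]). \]
Let $z_\mu\in\Fl_{[\mu^{-1}]}(C)$ be the point corresponding to the lattice $\mu(t)$. The Lie algebra of its stabilizer is the sum of the weight spaces of weight $\leq0$. Writing $\bar k$ for the reduction of $k$ modulo $t$, the algebraic map
\[ e_x\colon\fu_y\to\Fl_{[\mu^{-1}]},\qquad e_x(u)=\bar k\exp(u)\,z_\mu, \]
is therefore an open immersion \cite[Proposition 2.1.8]{CGP}, and $e_x(0)=\pi_\Hdg(x)$. For $u\in\fu_y\otimes_CC'$, the lattice corresponding to $e_x(u)$ is represented by
\begin{equation}\label{eq.coords}
k\exp(u)\mu(t)=c(x)\exp(u/t).
\end{equation}

\begin{lemma}\label{lem.linear}
Let $N\leq G$ be the stabilizer of a vector $v$ in a representation $V$. Let $x'\in\M(C')$ satisfy $\pi_\Hdg(x')=e_x(u)$.
\begin{enumerate}
\item The vector $c(x)v$ lies in $\cL(V)$ at $x'$ if and only if $u\in\fn_{C'}$.
\item If $c(x')v=c(x)v$, then $u\in\fn_{C'}$ and $\pi_\HT(x')\in N(C')y$.
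\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq.coords}, we have $c(x')=c(x)\exp(u/t)k'$ for some $k'\in G(C'[[t]])$. So the condition in (1) says that
\[ \exp(-u/t)v=v-t^{-1}uv+\tfrac12t^{-2}u^2v-\cdots \]
has no pole. This holds if and only if $uv=0$, that is, $u\in\fn_{C'}$.

In the situation of (2), part (1) gives $uv=0$. Hence $k'v=v$, so $k'\in N(C'[[t]])$. By \eqref{eq.coords},
\[ c(x')^{-1}G(C'[[t]])=k'^{-1}\mu(t)^{-1}\exp(-u)k^{-1}G(C'[[t]])=k'^{-1}\mu(t)^{-1}G(C'[[t]]). \]
Thus $\pi_\HT(x')=\bar k'^{-1}y$.
\end{proof}

\subsection{The monodromy group and the Hodge-Tate image}\label{ss.generated}
Let $\Sigma\subseteq\fg_C$ be a set of nilpotent elements. We write $\langle\Sigma\rangle$ for the smallest $\Qp$-subgroup $N\leq G$ with $\fn_C\supseteq\Sigma$. By minimality it is connected and has no non-trivial characters over $\Qp$. So it is the stabilizer of a vector, by Chevalley's theorem.

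Over $C$, the group $\langle\Sigma\rangle$ is generated by the one-parameter groups $\exp(C\cdot\tau u)$, where $u\in\Sigma$ and $\tau$ runs over the abstract automorphisms of $C/\Qp$. Indeed, these generate a closed subgroup that is stable under every $\tau$, and such a subgroup is defined over $\Qp$. In this notation, $N$ is generated at $y$ if and only if $N=\langle\fn_C\cap\fu_y\rangle$.

\begin{theorem}\label{thm.orbit}
Let $Z$, $\tZ$ and $H$ be as in \S\ref{s.monodromy}. Let $x\in\tZ(C)$ and $y=\pi_\HT(x)$.
\begin{enumerate}
\item $\pi_\HT(\tZ)$ is a Zariski dense subset of the orbit $Hy$.
\item If $Z$ is irreducible, then
\[ H=\big\langle\, e_x^{-1}\big(\pi_\Hdg(Z(C))\big)\,\big\rangle. \]
In particular, $H$ is generated at $y$ and $\dim Z\leq d(H,y)$.
\item Conversely, let $x\in\M(C)$ be any point and let $N$ be generated at $y=\pi_\HT(x)$. Then $N$ is the monodromy group of an irreducible Hodge $C$-analytic set through $x$ of dimension $d(N,y)$.
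\end{enumerate}
\end{theorem}
\begin{proof}
For $x_1\in\tZ(C)$, let $U_{x_1}\subseteq Z$ be the preimage of the image of $e_{x_1}$. This is a Zariski open subset containing the image of $x_1$.

(1) By Theorem \ref{thm.monodromy} and Lemma \ref{lem.linear}(2), the part of $\tZ$ above $U_{x_1}$ maps into the orbit $H\pi_\HT(x_1)$. The Zariski open sets $U_{x_1}$ contain all $C$-points of $Z$, so they cover $Z$. Distinct orbits are disjoint and $\tZ$ is connected, so only one orbit occurs. The image is dense because it contains $\Gamma y$.

(2) Let $H'$ be the group on the right, and consider the analytic map $e_x^{-1}\circ\pi_\Hdg\colon U_x\to\fu_y$. By Lemma \ref{lem.linear}(2) it takes values in $\fh_C\cap\fu_y$, so $H'\leq H$. This map is an immersion followed by an \'etale map, so $\dim Z\leq d(H,y)$.

For the reverse inclusion, write $H'$ as the stabilizer of $v'\in V'$. Our map sends $C$-points into $\fh'_C$, so it factors through $\fh'_C$. By Lemma \ref{lem.linear}(1), $c(x)v'$ lies in $\cL(V')$ over $U_x$. By Lemma \ref{lem.invariant}, $\Gamma$ fixes $v'$. Hence $H\leq H'$.

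(3) Take for $Z$ the connected component, through the image of $x$, of the preimage of $e_x(\fn_C\cap\fu_y)$ in $\M/K$. It is smooth of dimension $d(N,y)$. The set $e_x^{-1}(\pi_\Hdg(Z(C)))$ is a neighborhood of $0$ in $\fn_C\cap\fu_y$, so it spans that space. By (2), the monodromy group is $\langle\fn_C\cap\fu_y\rangle=N$.
\end{proof}

\section{Weakly special subvarieties}\label{s.ws}

From now until the end of \S\ref{s.examples}, $[\mu]$ is minuscule and $b$ is basic. In this section we show that the weakly special subvarieties through $x$ are the sets $S(N,x)$ with $d(N,y)=\dim Ny$. Throughout, $x\in\M(C)$ and $y=\pi_\HT(x)$.

\subsection{Weakly special subvarieties are bi-analytic}

\begin{lemma}\label{lem.ws}
Let $W$ be the weakly special subvariety attached to $P$, $N$ and $x$ in Definition \ref{def.main}. Then $W=S(N,x)$. Moreover, $W$ is an irreducible Hodge $C$-analytic set of dimension $d(N,y)$, and it is closed for both $C$-Zariski topologies. Its images in $\M/K$ and $\M/K_b$ are smooth, connected and Zariski closed.
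\end{lemma}
\begin{proof}
The orbit $Ny$ is a fiber of the map from $\Fl_{[\mu_P]}$ to the flag variety of $P/N$. In particular, $W\subseteq S(N,x)$. By (M3), the smooth variety $A=Ny\cap X_P$ is Zariski closed in $X$, and it is open and closed in $Ny\cap X$. So $S(N,x)$ is a connected component of $\pi_\HT^{-1}(A)$, and by (M3) it lies in $\M_P$. Its image in $\M_{P/N}$ is connected and lies in one fiber of the Hodge-Tate period map. That fiber is a locally profinite set, so the image is a point. Thus $S(N,x)=W$.

By Lemma \ref{lem.comp}, $W$ is a limit of connected components of the preimages of $A$ in the varieties $\M/K_b$. These components are smooth and Zariski closed, so $W$ is closed for the Hodge-Tate $C$-Zariski topology.

The same argument applies to $\pi_\Hdg$. There the role of $Ny$ is played by a fiber of the map from $\Fl_{[\mu_P^{-1}]}$ to the corresponding flag variety of $P/N$. The dimension of this fiber is that of the weight one space of $\mu_P$ in $\fn_C$, which is $d(N,y)$.
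\end{proof}

\subsection{A numerical criterion}
For a non-reductive group $P$, a $P$-admissible pair over $C$ need not have a type. The next lemma shows that this does not happen inside a minuscule space.

\begin{lemma}\label{lem.good}
Let $P$ be connected with $M_x\leq P\leq G$. Then $x\in\M_P$ for a subdatum with group $P$.
\end{lemma}
\begin{proof}
By (M4), $x$ comes from a $P$-admissible pair, and we must show that its Hodge-Tate filtration is exact. Let $\Lambda\in P(C((t)))/P(C[[t]])$ be its de Rham lattice. This coset space injects into the one for $G$, where $\Lambda$ becomes the class of $\mu(t)^{-1}$, with $\mu$ as in \S\ref{ss.coords}. So $\Lambda$ is fixed by the substitutions $t\mapsto at$, for $a\in C^\times$.

For each representation $V$ of $P$, the lattice $\Lambda(V)\subseteq V_C((t))$ is therefore graded by the power of $t$. Its piece of degree $-i$ is $t^{-i}\Fil^iV_C$, where $\Fil^\bullet$ is the Hodge-Tate filtration. The functor $V\mapsto\Lambda(V)$ is exact, so each of its graded pieces is exact.
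\end{proof}

The inequality in the next proposition is of the same kind as the inequality defining weak admissibility.

\begin{proposition}\label{prop.degree}
For every connected subgroup $N\leq G$, we have
\[ d(N,y)\leq\dim Ny, \]
with equality if and only if $M_x$ normalizes $N$. The weakly special subvarieties through $x$ are exactly the sets $S(N,x)$ for which equality holds.
\end{proposition}
\begin{proof}
Since $b$ is basic, the adjoint isocrystal is trivial, and so is the vector bundle $\cE_b(\fg)$. The point $x$ presents this bundle as the modification of $\fg\otimes\cO$ at $\infty$ by the lattice
\[ \Lambda=\mathrm{Ad}(\mu(t))^{-1}\fg_C[[t]]=t^{-1}\fu_y\oplus\fq_y\oplus t\,\fg_C[[t]]. \]
Let $\mathcal{F}\subseteq\cE_b(\fg)$ be the subbundle that agrees with $\fn\otimes\cO$ away from $\infty$. Its lattice at $\infty$ is
\[ \fn_C((t))\cap\Lambda=t^{-1}(\fn_C\cap\fu_y)\oplus(\fn_C\cap\fq_y)\oplus t\,\fn_C[[t]]. \]
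Comparing with $\fn_C[[t]]$, we find
\[ \deg\mathcal{F}=\dim(\fn_C\cap\fu_y)-\dim\big(\fn_C/(\fn_C\cap\fq_y)\big)=d(N,y)-\dim Ny. \]
A subbundle of a trivial bundle has degree at most zero. It has degree zero if and only if it is spanned by a $\Qp$-subspace of the global sections \cite{FF}. For $\mathcal{F}$, this means that it comes from a sub-isocrystal. By (M4), that happens if and only if $M_x$ stabilizes $\fn$, or equivalently normalizes $N$.

Suppose that $M_x$ normalizes $N$, and put $P=M_xN$. By Lemma \ref{lem.good} we have $x\in\M_P$, so $S(N,x)$ is weakly special by Lemma \ref{lem.ws}. Conversely, a weakly special subvariety through $x$ has the form $S(N,x)$ with $N$ normal in some $P\geq M_x$.
\end{proof}

In particular, a weakly special subvariety has the same dimension for both analytic structures.

\section{The $C$-bi-analytic Ax-Lindemann theorem}\label{s.proof}

We first isolate the density argument of \cite[\S9.2]{HK2} in the form we need. We then prove Theorem \ref{main.al} and Corollary \ref{main.bian}.

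\subsection{Density of $p$-adic orbits}

\begin{lemma}\label{lem.dense}
Let $N\leq G$ be connected, let $\Delta$ be a neighborhood of $1$ in $N(\Qp)$, and let $x\in\M(C)$. Let $\bar x$ and $\bar S$ be the images of $x$ and $S(N,x)$ in $\M/K_b$. Suppose that a locally closed subvariety $Y\subseteq\M/K_b$ contains the image of $\Delta x$. Then $Y$ contains a neighborhood of $\bar x$ in $\bar S$. If $Y$ is Zariski closed, it contains $\bar S$.
\end{lemma}
\begin{proof}
Put $y=\pi_\HT(x)$. By Lemma \ref{lem.comp}, $\bar S$ is a connected component of the preimage of $Ny$. So it is smooth and irreducible, and the last assertion follows from the first.

The \'etale map $\M/K_b\to\Fl_{[\mu]}$ identifies a neighborhood of $\bar x$ with a neighborhood of $y$. By continuity, it identifies $\gamma\bar x$ with $\gamma y$ for $\gamma$ close to $1$. Pull back a local equation of $Y$ along $\xi\mapsto\exp(\xi)y$. The result is a convergent power series on a neighborhood of $0$ in $\fn_C$. It vanishes on a neighborhood of $0$ in the $\Qp$-vector space $\fn$, so it is zero. The orbit map is smooth, so the equation vanishes near $y$ on $Ny$.
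\end{proof}

\subsection{Proof of Theorem \ref{main.al} and Corollary \ref{main.bian}}

\begin{proof}[Proof of Theorem \ref{main.al}]
(1) Since $\tZ$ is connected, Theorem \ref{thm.orbit}(1) gives $\tZ\subseteq S(H,x)$. On the other hand, $\tZ$ contains $\Gamma x$, and $\Gamma$ is open in $H(\Qp)$ by Theorem \ref{thm.monodromy}. By Lemma \ref{lem.dense}, the images of $\tZ$ and $S(H,x)$ in each $\M/K_b$ have the same Zariski closure. The image of $S(H,x)$ is a smooth connected open subset of the preimage of $\overline{Hy}$. So its closure is the unique irreducible component of that preimage through the image of $x$.

(2) The inequalities are Theorem \ref{thm.orbit}(2) and Proposition \ref{prop.degree}. If the outer terms are equal, then $S(H,x)$ is weakly special by Proposition \ref{prop.degree}, and it has dimension $\dim\tZ$. Conversely, let $W\supseteq\tZ$ be weakly special of dimension $\dim\tZ$. It is closed by Lemma \ref{lem.ws}, so it contains $S(H,x)$ by (1). Hence $\dim Hy\leq\dim\tZ$.

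(3) This is Theorem \ref{thm.orbit}(2) and (3).

(4) By (1), the set $S(H,x)$ does not depend on $x\in\tZ(C)$. So we may take $x$ above an $\overline{L}$-point of $Z$. Then $S(H,x)$ is weakly special by Propositions \ref{prop.normal} and \ref{prop.degree}, and it is closed by Lemma \ref{lem.ws}.

The statements with the period maps interchanged follow from (M6).
\end{proof}

\begin{proof}[Proof of Corollary \ref{main.bian}]
Weakly special subvarieties are closed and $C$-bi-analytic by Lemma \ref{lem.ws}. Conversely, let $\tZ$ be $C$-bi-analytic, lying above $Z\subseteq\M/K$ and above $Y\subseteq\M/K_b$. Let $H$, $x$ and $y$ be as in Theorem \ref{main.al}. Lemma \ref{lem.dense} and Theorem \ref{main.al}(2) give
\[ \dim Y\geq\dim Hy\geq\dim Z. \]
By symmetry, $\dim Z\geq\dim Y$. So $W=S(H,x)$ is weakly special of dimension $\dim Z$. Its image $\bar W$ in $\M/K$ is smooth and connected, and it contains $Z$ as a locally closed subvariety of the same dimension. Hence $Z$ is open in $\bar W$. The map $|\M|\to|\M/K|$ is closed, so if $\tZ$ is closed, then $Z=\bar W$ and $\tZ=W$.

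For the second assertion, put $S_0=\tZ$. Apply Theorem \ref{main.al}(1) alternately in the two directions. This gives irreducible $C$-analytic sets $S_0\subseteq S_1\subseteq S_2\subseteq\cdots$, where $S_{i+1}$ lies in the closure of $S_i$ for one of the two topologies. So a set that contains $\tZ$ and is closed for both topologies contains every $S_i$. The dimensions are non-decreasing and bounded, so $\dim S_i=\dim S_{i+1}$ for some $i$. By Theorem \ref{main.al}(2), $S_{i+1}$ is then weakly special. It is itself closed for both topologies by Lemma \ref{lem.ws}.
\end{proof}

\begin{remark}\label{rem.recover}
We can now recover \cite[Theorem A]{HK2}. Let $C=\overline{L}^\wedge$, and let $Z$ be connected and defined over $\overline{L}$. Choose any $x\in\tZ(C)$ above an $\overline{L}$-point and put $P=M_xH$, which is a group by Proposition \ref{prop.normal}. Then $\tZ\subseteq S(P,x)$, and $S(P,x)$ is a special subvariety by Lemmas \ref{lem.good} and \ref{lem.ws}. Special subvarieties are $\overline{L}$-Zariski closed (this is the first step of the proof in \cite[\S9.2]{HK2}).

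Suppose that a Zariski closed set $Y\subseteq\M/K_b$ is defined over $\overline{L}$ and contains the image of $\tZ$. Then it contains the image of $\tau\gamma x=\gamma\rho(\tau)^{-1}x$ for all $\gamma\in\Gamma$ and all $\tau$ in an open subgroup of the Galois group. By (M5) and Theorem \ref{thm.monodromy}, the elements $\gamma\rho(\tau)^{-1}$ fill a neighborhood of $1$ in $P(\Qp)$. By Lemma \ref{lem.dense}, $Y$ contains the image of $S(P,x)$. So the $\overline{L}$-Zariski closure of $\tZ$ is $S(P,x)$. This argument does not need the Hodge generic classical points constructed in \cite[\S9.3]{HK2}.
\end{remark}

\section{When the closure is weakly special}\label{s.examples}

In this section we prove Theorem \ref{main.ws}. We begin by restating (WS) in terms of groups.

\begin{lemma}\label{lem.wscrit}
The Hodge-Tate $C$-Zariski closure of $S(H,x)$ is weakly special if and only if there is a connected subgroup $N\leq G$ with
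\begin{equation}\label{eq.crit}
\overline{Ny}=\overline{Hy}\qquad\text{and}\qquad d(N,y)=\dim Ny.
\end{equation}
So \textup{(WS)} holds if and only if such an $N$ exists for every $y\in X(C)$ and every $H$ generated at $y$.
\end{lemma}
\begin{proof}
For any connected $N$, the Zariski closure of the image of $S(N,x)$ in $\M/K_b$ is the irreducible component, through the image of $x$, of the preimage of $\overline{Ny}$. Its image in the flag variety is Zariski dense in $\overline{Ny}$. So $S(H,x)$ and $S(N,x)$ have the same closure if and only if $\overline{Hy}=\overline{Ny}$. The first assertion now follows from Proposition \ref{prop.degree} and Lemma \ref{lem.ws}. The second follows from Theorem \ref{main.al}(1) and (3).
\end{proof}

If $H$ is generated at $y$ and $d(H,y)=0$, then $H$ is trivial. So if $H$ is generated at $y$ and $\dim Hy\leq1$, then \eqref{eq.crit} holds with $N=H$. If $Hy$ is open in $\Fl_{[\mu]}$, then \eqref{eq.crit} holds with $N=G$. This already proves (WS) when $\dim\Fl_{[\mu]}\leq2$.

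\subsection{A counterexample in dimension three}
Let $G=\mathrm{Res}_{F/\Qp}\GL_2$ and $\mu$ be as in Theorem \ref{main.ws}(1). A point of $\Fl_{[\mu]}=(\bP^1)^3$ is a triple $y=(l_1,l_2,l_3)$ of lines in $C^2$, and $\fu_y=\bigoplus_i\Hom(C^2/l_i,l_i)$. The Fargues-Fontaine curve for $F$ has three points $\infty_1,\infty_2,\infty_3$ above $\infty$. Modify $\cO^2$ on this curve by allowing a simple pole along $l_i$ at $\infty_i$. Then $y$ lies in $X$ if and only if the resulting bundle is semistable.

Take $l_1=Ce_1$ and $l_2=Ce_2$. The first two modifications give $\cO(\infty_1)\oplus\cO(\infty_2)\cong\cO(1)^2$. The third gives an unstable bundle only if $l_3$ is the fiber of a subbundle $\cO(1)\subseteq\cO(1)^2$. Such lines form a copy of $\bP^1(F)$ that contains $Ce_1$. Choose $l_3$ outside this set. Then $y\in X(C)$.

Let $H=\mathrm{Res}_{F/\Qp}\mathbb{G}_a$ be the group of upper triangular unipotent matrices. Then $\fh_C=C^3$ and $\fh_C\cap\fu_y=C\oplus0\oplus0$. The Galois conjugates of this line span $\fh_C$, so $H$ is generated at $y$. Its orbit closure is $\{l_1\}\times\bP^1\times\bP^1$.

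Suppose that $N$ has the same orbit closure. Then $\fn\subseteq\mathfrak{gl}_2(F)$ stabilizes $Ce_1$ under the first embedding of $F$, so it consists of upper triangular matrices. Hence $\fn_C$ stabilizes $Ce_1$ in all three factors. Since $l_2,l_3\neq Ce_1$, we get $d(N,y)\leq1<2=\dim Ny$. So (WS) fails. This completes the proof of Theorem \ref{main.ws}(1).

\subsection{The Lubin-Tate and Drinfeld towers}
Here $G=D^\times$, where $D$ is $M_n(\Qp)$ in the Lubin-Tate case and a central division algebra of degree $n$ in the Drinfeld case. After replacing $D$ by its opposite if necessary, we may write $D_C=\End(C^n)$ and $\mu(z)=\mathrm{diag}(z,1,\dots,1)$. A point $y$ is a line $Cv\subseteq C^n$, and
\[ \fu_y=\{v\otimes\phi : \phi\in(C^n)^*,\ \phi(v)=0\}. \]
In the Lubin-Tate case $X$ is Drinfeld's upper half space: $y\in X(C)$ if and only if $v$ lies in no proper $\Qp$-rational subspace.

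\begin{lemma}\label{lem.transvection}
Let $H$ be generated at $y=Cv$, and let $A$ be the span of $H(C)v$. Then $\overline{Hy}=\bP(A)$.
\end{lemma}
\begin{proof}
By \S\ref{ss.generated}, $H_C$ is generated by finitely many groups $1+C\,w_i\otimes\phi_i$, where the $w_i\otimes\phi_i$ are nilpotent of rank one. Let $I$ be the set of $i$ with $\phi_i|_A\neq0$, and let $A'\subseteq A$ be the span of the $w_i$ for $i\in I$. Then $H$ acts trivially on $A/A'$. So $A=A'+Cv'$ for every $v'\in H(C)v$. For a general such $v'$, we have $\phi_i(v')\neq0$ for all $i\in I$. Then $\fh_Cv'\supseteq A'$, so the orbit is open in $\bP(A)$.
\end{proof}

\begin{proof}[Proof of \textup{(WS)} in the Drinfeld case]
Let $H\neq1$ be generated at $y$, and let $D'\subseteq D$ be the unital subalgebra generated by $\fh$. It is a division algebra, so $D'_C$ is semisimple. We have $A=D'_Cv$.

The algebra $D'_C$ contains a rank one element with image $Cv$. Such an element lies in a single simple factor, and the simple module of that factor has multiplicity one in $C^n$. This module contains $v$, so it is $A$. Thus $D'_C$ contains $\End(A)$, extended by zero on the other isotypic summands. For $N=D'^\times$ we get $Ny=\bP(A)$ and $d(N,y)\geq\dim A-1$. So \eqref{eq.crit} holds, by Lemma \ref{lem.transvection} and Proposition \ref{prop.degree}.
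\end{proof}

\begin{proof}[Proof of Theorem \ref{main.ws}\textup{(2)}]
Suppose that $n\leq4$. By the remarks after Lemma \ref{lem.wscrit}, the only case to consider is $n=4$ with $\dim Hy=2$. Then $A$ is a hyperplane. As $H_C$ is generated by unipotent groups, it acts trivially on $C^4/A$. So $\fh_C\cdot C^4$ is a rational subspace contained in $A$. This subspace contains $v$, because $\fh_C\cap\fu_y\neq0$. This contradicts $y\in X$, so the case does not occur.

Now let $n\geq5$. Choose a quadratic extension $F/\Qp$ and write $\Qp^n=V_0\oplus F^2$. Then $C^n=V_{0,C}\oplus V_1\oplus V_2$, where the planes $V_1$ and $V_2$ are the two eigenspaces of $F$ and are conjugate over $\Qp$. Let $H$ be the group of automorphisms that are the identity on $V_0$ and induce an element of $\mathrm{Res}_{F/\Qp}\mathrm{SL}_2$ on the quotient. Thus
\[ \fh_C=\bigoplus_{j=1,2}\big(\mathfrak{sl}(V_j)\oplus\Hom(V_j,V_{0,C})\big). \]
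Choose a basis $f_1,\dots,f_{n-4}$ of $V_0$ and a basis $e_1,e_2$ of $V_1$ defined over $\overline{\mathbb{Q}}_p$. Extend the dual basis $e_1^*,e_2^*$ by zero on the other summands. The field $C$ has infinite transcendence degree over $\Qp$, so we can choose $a_1,\dots,a_{n-4},s_1,s_2\in C$ that are algebraically independent over $\overline{\mathbb{Q}}_p$. Put
\[ v=\sum_i a_if_i+s_1e_1+s_2e_2,\qquad y=Cv,\qquad u=v\otimes(s_2e_1^*-s_1e_2^*). \]

A rational subspace containing $v$ contains $V_{0,C}\oplus V_1$, hence also $V_2$. So $y\in X(C)$. Next, $u$ lies in $\fh_C\cap\fu_y$. A rational subspace of $\fg_C$ containing $u$ contains the coefficients of $u$, viewed as a polynomial in the $a_i$ and $s_j$. These coefficients span $\mathfrak{sl}(V_1)\oplus\Hom(V_1,V_{0,C})$, and together with their conjugates they span $\fh_C$. So $H$ is generated at $y$. Its orbit closure is $\bP(V_{0,C}\oplus V_1)$, which has dimension $n-3\geq2$.

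Suppose that $N$ has the same orbit closure. Then $N_C$ stabilizes $V_{0,C}\oplus V_1$, and hence also its conjugate $V_{0,C}\oplus V_2$. The latter does not contain $v$. So if $v\otimes\phi\in\fn_C\cap\fu_y$, then $\phi$ vanishes on the hyperplane $V_{0,C}\oplus V_2\oplus Cv$. Thus $d(N,y)\leq1<n-3$, and (WS) fails. Taking $N=H$ shows that $d(H,y)=1$, so the counterexample given by Theorem \ref{thm.orbit}(3) is a curve.
\end{proof}

\subsection{Products of one-dimensional towers}
These include the spaces that uniformize the products of Shimura curves in \cite[\S10.2]{HK2}. Let $G=\prod G_i$, where each $G_i$ is $\GL_2$ or the unit group of the quaternion division algebra. Put $\mathfrak{s}_i=[\fg_i,\fg_i]$. For $y\in X(C)$ we have $\fu_y=\bigoplus\fu_i$, where $\fu_i\subseteq\mathfrak{s}_{i,C}$ is a nilpotent line that is not defined over $\Qp$. Two distinct nilpotent lines generate $\mathfrak{sl}_2$. So no proper rational subalgebra of $\mathfrak{s}_{i,C}$ contains $\fu_i$.

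Let $H$ be generated at $y$. Then $\fh\subseteq\prod\mathfrak{s}_i$, and by the above each projection of $\fh$ is zero or surjective. By Goursat's lemma, $\fh=\prod\fh_j$, where $\fh_j$ is embedded diagonally, through isomorphisms, in the factors indexed by a set $I_j$. The sets $I_j$ are disjoint.

Since $H$ is generated at $y$, each $\fh_{j,C}$ meets $\fu_y$ non-trivially. So the lines $\fu_i$ for $i\in I_j$ correspond under these isomorphisms, and hence so do the Borel subalgebras that normalize them. Each $\fh_j$ therefore contributes $1$ to $d(H,y)$ and $1$ to $\dim Hy$. So \eqref{eq.crit} holds with $N=H$. This completes the proof of Theorem \ref{main.ws}.\qed

\section{The non-minuscule case}\label{s.nonmin}

We now allow arbitrary $[\mu]$. Irreducible $C$-analytic sets are defined using rigid analytic subdiamonds of $\M/K$ and $\M/K_b$, as in \cite[\S9.1]{HK2}. We show that the description of the Hodge-Tate image as a dense subset of a monodromy orbit remains true over $\overline{L}$, but fails over $C$.

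\subsection{Subvarieties defined over $\overline{L}$}

\begin{proposition}\label{prop.nonmin}
Let $b$ and $[\mu]$ be arbitrary, and let $Z$, $\tZ$ and $H$ be as in \S\ref{s.monodromy}. Suppose that $C=\overline{L}^\wedge$ and that $Z$ is defined over $\overline{L}$. Let $P\leq G$ be the motivic Galois group of the universal admissible pair on $Z$, based at a point $x\in\tZ(C)$ above an $\overline{L}$-point. Then $H$ is normal in $P$, and $\pi_\HT(\tZ)$ is a Zariski dense subset of one $H_C$-orbit in $\Fl_{[\mu]}$.
\end{proposition}
\begin{proof}
By \cite[\S7.5]{HK2}, $\tZ$ lies in $\M_P$ for a subdatum with group $P$. So $P$ contains $M_x$, and it contains each $\gamma=c(\gamma x)^{-1}c(x)\in\Gamma$. By Proposition \ref{prop.normal}, $M_xH$ is a subgroup of $P$. Write it as the stabilizer of a line $\ell$ in a representation of $G$.

By (M4), $c(x)(\ell\otimes B_\dR)$ is spanned by a sub-isocrystal. By Theorem \ref{thm.monodromy}, $c\ell$ is constant on $\tZ$. So this sub-isocrystal underlies a sub-admissible pair over all of $Z$, and $P$ stabilizes $\ell$. Hence $P=M_xH$, and $H$ is normal in $P$.

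By Theorem \ref{thm.monodromy}(1), the period matrix for $P/H$ is constant on $\tZ$. So $\pi_\HT(\tZ)$ lies in a fiber of the map from $\Fl_{[\mu_P]}$ to the flag variety of $P/H$. This fiber is an $H_C$-orbit, and $\Gamma\pi_\HT(x)$ is dense in it.
\end{proof}

\subsection{A counterexample over $C$}
The following example is built from the lattices on extensions of trivial objects that appear in \cite[\S3.1]{HK2}.

\begin{example}\label{ex.nonmin}
Let $G=\GL_{n+1}$, acting on the basis $e_0,\dots,e_n$. Let $b=1$ and $\mu(z)=\mathrm{diag}(z,1,\dots,1,z^{-1})$. Then the two lattice period maps have the same image $X$. Let $U\cong\mathbb{G}_a^n$ be the group of matrices $1+\sum_{i\geq1}f_i\,e_0\otimes e_i^*$, so that $\Gr_U=(\bB_\dR/\bB_\dR^+)^n$. Every point of $\Gr_U$ is admissible, because an extension of trivial bundles on the Fargues-Fontaine curve is trivial. A point with pole of order exactly $m$ has type $[\mu^m]$ in $\Gr_G$. Hence
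\[ \Gr_U\cap X=(t^{-1}\bB^+_\dR/\bB^+_\dR)^n\setminus\{0\}=\bA^n_C\setminus\{0\}, \]
and this is closed in $X$ by \cite[\S7.5]{HK2}.

Let $\mathbb{E}$ be the space of $n$-tuples $f$ of sections of $\cO(\infty)$ whose polar part $r(f)\in\bA_C^n$ is non-zero. The map $r\colon\mathbb{E}\to\bA^n_C\setminus\{0\}$ is a $U(\Qp)$-torsor. The formula $c=1+\sum f_i\,e_0\otimes e_i^*$ embeds $\mathbb{E}$ in $\M$, and the two lattice period maps restrict to $r$ and $-r$. For each of these maps, the full preimage of $\bA_C^n\setminus\{0\}$ is the $G(\Qp)$-torsor induced from $\mathbb{E}$. So $\mathbb{E}$ is a fiber of a map from that preimage to the totally disconnected space $G(\Qp)/U(\Qp)$.

Now let $R$ be \emph{any} smooth connected Zariski closed subvariety of $\bA_C^n\setminus\{0\}$, and let $\tZ$ be a connected component of $r^{-1}(R)$. By the above, $\tZ$ is a connected component of the preimage of $R$ under one lattice period map, and of the preimage of $-R$ under the other. It is therefore a closed $C$-bi-analytic set, and its monodromy group lies in $U$.

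At a point with $r(f)=(a_1,\dots,a_n)$, the Hodge-Tate filtration is the flag $Ce_0\subseteq\ker(\sum a_ie_i^*)$. These flags form a copy of $\bP^{n-1}$ in $\Fl_{[\mu]}$, which $U$ fixes pointwise, and $\pi_\HT(\tZ)$ is the image of $R$ in it. Take $n=3$ and $R=\{(1,s,\varphi(s))\}$, where $\varphi$ is an entire function that is not a polynomial. Then $\pi_\HT(\tZ)$ is a transcendental curve. It does not lie in one monodromy orbit, and it is not open in an orbit of any algebraic group. So neither Theorem \ref{main.al}(1) nor the description of bi-analytic sets by orbits extends to non-minuscule $[\mu]$.
\end{example}

\end{document}
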